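\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Ae}{{\mathcal A}}
\newcommand{\Je}{{\mathcal J}}
\newcommand{\Me}{{\mathcal M}}
\newcommand{\Oe}{{\mathcal O}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\rank}{{\rm rank}\,}
\newcommand{\val}{{\rm val}}

\title{Non-hyperelliptic curves of large genus\\
with a small Weierstrass subgroup\\ have bounded height.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $g$, we show that the Weierstrass points of a non-hyperelliptic
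complex curve of genus $g$ generate a group of rank greater than $cg$ in the
Jacobian, with $c>0$ absolute, unless the curve is defined over $\Qb$ and has
bounded height. We also show that every non-hyperelliptic complex curve has at
least $(6-o(1))g$ distinct Weierstrass points.
\end{abstract}

The differences of the Weierstrass points of a curve generate a subgroup of its
Jacobian, the {\it Weierstrass subgroup}. Girard, Kohel and
Ritzenthaler~\cite{GKR} proved that it is free of rank $g^3-g-1$ for the generic
curve of genus $g\ge3$, and hence for the curves over a given number field
outside a thin set. At the other extreme, it is finite for hyperelliptic curves
and for a few others, such as the Fermat and Klein quartics
\cite{Rohrlich,Prapavessi}. An argument at the generic point of $\Me_g$ does
not tell which special loci can behave in this way. We show that in large genus
every such locus of positive dimension is hyperelliptic. In fact, away from the
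hyperelliptic locus the rank is large outside a set of bounded height.

\begin{thm}\label{Main}
There are absolute constants $g_0$ and $c>0$ with the following property. For
each $g\ge g_0$, the non-hyperelliptic complex curves of genus $g$ whose
Weierstrass subgroup has rank at most $cg$ are defined over $\Qb$, and their
stable Faltings heights are bounded in terms of $g$.
\end{thm}

\noindent
Two finiteness statements follow. Curves are counted up to isomorphism
over~$\C$.

\begin{cor}\label{CorDegree}
Let $g\ge g_0$ and $d\ge1$. With finitely many exceptions, a non-hyperelliptic
curve of genus $g$ over a number field of degree at most $d$ has a Weierstrass
subgroup of rank greater than $cg$.
\end{cor}

\begin{cor}\label{CorEnd}
Let $g\ge g_0$. With finitely many exceptions, a complex curve of genus $g$ with
finite Weierstrass subgroup is hyperelliptic, or has a Jacobian whose
endomorphism ring has rank greater than $cg$.
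\end{cor}

The closest earlier result on special families is the theorem of Looper,
Silverman and Wilms~\cite{LSW}: a non-isotrivial curve over a function field
has at most $16g^2+32g+124$ points with torsion differences. It does not settle
the question, because the $g^3-g$ Weierstrass points can coalesce. The lower
bounds we know of for the number of distinct ones are $2g+2$, due to
Hurwitz~\cite{Hurwitz}, and refinements of the form $2g+O(1)$ for
non-hyperelliptic curves. These come from bounding the weight of a single
point, a method exhausted by Kato's sharp bound~\cite{Kato}. We use a global
argument instead.

\begin{thm}\label{Count}
A non-hyperelliptic curve of genus $g\ge3$ over an algebraically closed field
of characteristic $0$ has at least $\frac{10}{3}g+2$ distinct Weierstrass
points. For every $\varepsilon>0$, it has at least $(6-\varepsilon)g$ of them
if $g$ is large enough in terms of $\varepsilon$.
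\end{thm}

We first prove Theorem~\ref{Count}, by intersection theory on the square of the
curve. We then prove an inequality for metrized graphs. Combined with a theorem
of Zhang, it shows that a non-isotrivial curve of large genus cannot have
$5.9g$ points of very small height. The comparison of $5.9$ with $6$ gives the
result for one-parameter families, from which we pass to number fields.

\section{The osculating correspondence of a curve.}

Let $C$ be a smooth projective curve of genus $g\ge3$ over an algebraically
closed field of characteristic $0$. For $P\in C$, let
$$
0=a_0<a_1<\dots<a_{g-1}\le 2g-2
$$
be the orders at $P$ of the regular differentials. The numbers $a_j+1$ are the
{\em gaps} at $P$, and the other non-negative integers form a semigroup. If $C$
is not hyperelliptic, then $a_1=1$. Put
$$
w(P)=\sum_j(a_j-j),\qquad \lambda(P)=a_{g-1}-(g-1),\qquad
\Lambda=\sum_P\lambda(P).
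$$
Thus $0\le\lambda(P)\le g-1$, and $\lambda(P)>0$ exactly at the Weierstrass
points. The Wronskian of a basis of differentials gives
\begin{equation}\label{wronski}
\sum_P w(P)P\sim\frac{g(g+1)}2K_C,\qquad \sum_P w(P)=g^3-g.
\end{equation}

We attach to $P$ the polynomial
$$
\Phi_P(\zeta)=\sum_{j=0}^{g-1}\frac{\zeta^{a_j}}{\prod_{i\ne j}(a_j-a_i)}
\in\Q[\zeta].
$$
Its $k$-th derivative at $1$ is the divided difference of
$t(t-1)\cdots(t-k+1)$ at the nodes $a_j$. This is $0$ for $k<g-1$ and $1$ for
$k=g-1$. Hence $\Phi_P=(\zeta-1)^{g-1}\Psi_P$, where
\begin{equation}\label{psi}
\deg\Psi_P=\lambda(P),\qquad \Psi_P(0)\ne0,\qquad \Psi_P(1)=\frac1{(g-1)!}.
\end{equation}

On $C\times C$, let $\Delta$ be the diagonal, and let $F_1$ and $F_2$ be the
numerical classes of $\{P\}\times C$ and $C\times\{P\}$. A local parameter $z$
at $P$ gives coordinates $(x,y)$ at $(P,P)$. The following correspondence sends
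a general point of $C$ to the other zeros of the differential vanishing there
to order $g-1$.

\begin{prop}\label{corr}
There is an effective divisor $T$ on $C\times C$, of numerical class
$$
T\equiv \big(\Lambda-2g(g-1)\big)F_1+(2g-2)F_2-(g-1)\Delta,
$$
whose local equation at each point $(P,P)$ has initial form
$x^{\lambda(P)}\Psi_P(y/x)$.
\end{prop}

\begin{proof}
Let $f_j(z)\,dz$, $0\le j<g$, be a basis of the regular differentials. The
determinant
$$
D(x,y)=\det\big(f_j(x),f_j'(x),\dots,f_j^{(g-2)}(x),f_j(y)\big)_j
$$
defines a section of $K_C^{g(g-1)/2}\boxtimes K_C$, independent of the basis up
to a scalar. Near $P$, choose $f_j=z^{a_j}+\cdots$. Taylor's formula shows that
$(y-x)^{g-1}$ divides $D$. Each maximal minor of the first $g-1$ columns is a
Wronskian of order at least $\sum_{j\le g-2}(a_j-j)=w(P)-\lambda(P)$. So
$x^{w(P)-\lambda(P)}$ also divides $D$.

By multilinearity, $D$ has no terms of degree less than $w(P)+g-1$, and its
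part of that degree is obtained by replacing $f_j$ with $z^{a_j}$. By
Vandermonde's formula this part is
$$
\prod_{i<j}(a_j-a_i)\cdot x^{w(P)+g-1}\Phi_P(y/x)\ne0.
$$
Therefore
$$
T={\rm div}(D)-(g-1)\Delta-\sum_P\big(w(P)-\lambda(P)\big)\,\{P\}\times C
$$
is effective and has the stated initial forms. Its class follows
from~\eqref{wronski}.
\end{proof}

By \eqref{psi}, these initial forms are prime to $x$, $y$ and $y-x$. So no
component of $T$ is the diagonal or a fibre of either projection. We have
$T\cdot F_1=g-1$. The coefficient of $F_1$ in $T$ is positive, since
$T\cdot F_2\ge0$. From $\Delta^2=2-2g$ we get
\begin{equation}\label{Tsquare}
T^2=2(g-1)\big(\Lambda-(g-1)(3g+1)\big).
\end{equation}
We compare this number with the singularities of $T$, in the manner of Dyson's
lemma for a product of two curves~\cite{Vojta}.

\begin{prop}\label{dyson}
Let $M$ be the largest multiplicity in $T$ of a component meeting $\Delta$. The
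number $N$ of distinct Weierstrass points of $C$ satisfies
$$
N\ge\frac{2(g-1)(3g+1-M)}{g-1+M}\ge 6(g-1)-8(M-1).
$$
\end{prop}

\begin{proof}
Write $T=\sum m_ZZ$, and let $\mu_Z(P)$ be the multiplicity of the irreducible
curve $Z$ at $(P,P)$. Then $\sum_Zm_Z\mu_Z(P)=\lambda(P)$, and distinct
components satisfy $Z\cdot Z'\ge\sum_P\mu_Z(P)\mu_{Z'}(P)$.

The derivatives with respect to $x$ of local equations of $Z$ define a section
of $(\Oe(Z)\otimes{\rm pr}_1^*K_C)|_Z$. It is non-zero, because $Z$ is not a
fibre and the characteristic is $0$. Counting its zeros on the diagonal gives
$$
Z^2+(2g-2)Z\cdot F_1\ge\sum_P\mu_Z(P)(\mu_Z(P)-1).
$$
For $Z$ meeting $\Delta$, it follows that
$$
T\cdot Z\ge\sum_P\lambda(P)\mu_Z(P)
-M\Big((2g-2)Z\cdot F_1+\sum_P\mu_Z(P)\Big).
$$
The same inequality holds if $Z$ is disjoint from $\Delta$, for then all
$\mu_Z(P)$ vanish and the class of $T$ shows that $T\cdot Z\ge0$. Multiplying
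by $m_Z$ and summing, we obtain
$$
T^2\ge\sum_P\lambda(P)^2-M\big(2(g-1)^2+\Lambda\big).
$$
By \eqref{Tsquare}, this says that
$$
\sum_P\lambda(P)\big(2g-2+M-\lambda(P)\big)\ge2(g-1)^2(3g+1-M).
$$
The sum has $N$ non-zero terms, each at most $(g-1)(g-1+M)$.
\end{proof}

For a hyperelliptic curve, $M=g-1$ and the first bound is the exact value
$2g+2$.

\section{The number of Weierstrass points.}

If a component of $T$ of multiplicity $m$ passes through $(P,P)$, then
Proposition~\ref{corr} shows that $\Psi_P$ has a root of multiplicity at least
$m$. So we must bound the multiplicities of these roots. A similar reduction of
a question on osculating spaces to monomial curves appears in
Bolognesi--Pirola~\cite{BP}. The use of a prime close to the degree is
suggested by von zur Gathen--Roche~\cite{GR}.

\begin{prop}\label{mult}
Suppose that $C$ is not hyperelliptic. Then $M\le(g-1)/2$. For every
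$\varepsilon>0$, we have $M\le\varepsilon g$ if $g$ is large enough in terms
of $\varepsilon$.
\end{prop}

\begin{proof}
Let $Z$ be a component of multiplicity $M$ through $(P,P)$.

Suppose that $M>(g-1)/2$. Then $Z\cdot F_1=1$, so $Z$ is the graph of an
automorphism fixing $P$. Its slope at $(P,P)$ is a root of unity. It is also a
root of $\Psi_P$ of multiplicity greater than $\frac12\deg\Psi_P$, so it is
rational, and by \eqref{psi} it is $-1$. Both the even and the odd part of
$\Phi_P$ therefore vanish to order at least $M$ at $1$. Both are non-zero,
since $a_0=0$ and $a_1=1$. By Descartes' rule each has at least $M+1$ terms.
Thus $g\ge2M+2$, a contradiction.

For the second assertion, assume $\varepsilon<1/2$ and put $a=a_{g-1}$. Since
$P$ is a Weierstrass point, $g\le a\le2g-2$. We claim that for large $g$ some
prime $p$ in the interval $I=(a-\varepsilon g,a]$ is a difference of two of
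the $a_j$.

Let $n\ge3$ be the least positive non-gap. By the prime number theorem, two
primes of $I$ differ by at most $2\log g$. If all primes of $I$ were congruent
to $a+1$ modulo $n$, we would have $n\le2\log g$. But then the Siegel--Walfisz
theorem shows that one class modulo $n$ contains a proportion at most
$\frac12+o(1)$ of these primes. So there is a prime $p\in I$ with
$a+1-p=u+kn$, where $0<u<n$ and $k\ge0$. Now $u$ is a gap. So is
$u+p=a+1-kn$, because $a+1$ is a gap and $kn$ is not. This proves the claim.

Since $2p>a$, each class modulo $p$ contains at most two of the $a_j$, and two
in the same class differ by exactly $p$. Hence $p\Phi_P$, and with it
$p\Psi_P$, has $p$-integral coefficients. Modulo $p$, the terms of $p\Phi_P$
which survive are those belonging to such pairs, and the two terms of a pair
have opposite coefficients. The reduction of $p\Phi_P$ is therefore a non-zero
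multiple of $\zeta^p-1=(\zeta-1)^p$. Consequently at least $p$ of the $a$ roots
of $\Phi_P$ in $\Qb_p$, counted with multiplicity, lie in the disc
$|\zeta-1|_p<1$.

We may assume $M\ge2$. Let $q\in\Z[\zeta]$ be a non-constant primitive
polynomial such that $q^M$ divides $\Psi_P$. By Gauss's lemma, $q(1)^M$ divides
$p\Psi_P(1)=p/(g-1)!$ in $\Z_p$. So $q(1)$ is a $p$-adic unit, and $q$ has no
root in the disc. It follows that $M\le a-p<\varepsilon g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Count}]
Insert the two bounds of Proposition~\ref{mult} into the two bounds of
Proposition~\ref{dyson}, respectively.
\end{proof}

\section{Dual graphs of singular fibres.}

Let $\Gamma$ be a connected metrized graph of total length $\delta$, viewed as
an electrical network with effective resistance $r(x,y)$. We use the following
facts, for which see \cite{BR} and \cite[\S3]{Cinkir}. The number
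$$
\tau=\frac14\int_\Gamma\Big(\frac{d}{dx}r(x,z)\Big)^2dx
$$
does not depend on $z$. There is a signed measure $\mu$ of mass $1$, the
canonical measure, with $\int r(x,y)\,d\mu(y)=2\tau$ for every $x$. On signed
measures of mass $0$, the energy pairing
$\langle\nu,\nu'\rangle=-\frac12\iint r\,d\nu\,d\nu'$ is positive
semi-definite.

\begin{prop}\label{grounded}
Fix a vertex set of $\Gamma$ and a vertex $z$. For each vertex $x\ne z$, let
$K(x)\ge\max(1,\val(x)-2)$. Then
$$
\frac7{18}\,\delta\le\sum_{x\ne z}K(x)\,r(x,z)+\frac{16}3\,\tau.
$$
\end{prop}

\begin{proof}
For a half-edge at a vertex $x$, let $i\in[0,1]$ be the part of a unit current
from $x$ to $z$ which leaves $x$ along it, with $i=0$ if $x=z$. Give the
half-edge the weight $\beta(1-2i)$, where
$\beta(u)=\min(\frac12,\max(0,u))$.

The weights at a vertex $x\ne z$ of valence $d$ add up to at most $K(x)$. This
is clear if $d\le2$. If $d\ge3$ and all the currents are at most $\frac12$, the
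sum is at most $\sum(1-2i)=d-2$. If $d\ge3$ and one current exceeds $\frac12$,
its weight is $0$ and the sum is at most $(d-1)/2\le d-2$.

It is therefore enough to consider one edge $e$, of length $L$, with ends
$x,x'$ and currents $i,i'$. With $u=1-2i$ and $u'=1-2i'$, we must show that
\begin{equation}\label{edge}
\beta(u)r(x,z)+\beta(u')r(x',z)
+\frac43\int_e\Big(\frac d{dt}r(t,z)\Big)^2dt\ge\frac7{18}L.
\end{equation}
If $e$ is a bridge, the integral is $L$ and we are done. Otherwise the network
$\Gamma-e$ with terminals $x,x',z$ is equivalent to a star with arms
$A,A',A''\ge0$. Put $\ell=L+A+A'$. Then $i=A/\ell$, $i'=A'/\ell$ and
$u+u'=2L/\ell>0$. At distance $t$ from $x$ along $e$,
$$
r(t,z)=A''+(t+A)(L-t+A')/\ell.
$$
So $r(x,z)\ge\ell(1-u^2)/4$, similarly at $x'$, and the integral equals
$\ell(u^3+u'^3)/6$. Thus \eqref{edge} follows from
\begin{equation}\label{chi}
\chi(u)+\chi(u')\ge\tfrac79(u+u'),\qquad\text{where }
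\chi(u)=\beta(u)(1-u^2)+\tfrac89u^3.
\end{equation}
For $0\le u\le\frac12$ we have $\chi(u)=u-u^3/9\ge\frac79u$. For
$\frac12\le u\le1$ we have
$$
18\big(\chi(u)-\tfrac79u\big)=u(4u-3)^2+(15u^2-23u+9)>0,
$$
as $23^2<4\cdot15\cdot9$. This proves \eqref{chi} when $u,u'\ge0$. If, say,
$u<0$, then $0<u+u'<u'$ and $u^3+u'^3\ge(u+u')u'^2$. Hence
$$
\chi(u)+\chi(u')\ge\frac{u+u'}{u'}\,\chi(u')\ge\tfrac79(u+u'),
$$
as required.
\end{proof}

Now let $f:X\to B$ be a non-isotrivial, relatively minimal, semistable
fibration of genus $g$, with $X$ a smooth projective complex surface. Let
$\omega$ be its relative dualising sheaf. By Arakelov~\cite{Arakelov}, $\omega$
is nef, $\omega^2>0$ and $\deg f_*\omega>0$.

Let $\Gamma$ be the dual graph of a singular fibre, with edges of length $1$.
For a vertex $x$, let $K(x)$ be the degree of $\omega$ on the corresponding
component. Then $K(x)\ge\max(0,\val(x)-2)$, and the vertices with $K(x)=0$ have
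valence $2$. Define a probability measure $\rho$ and a mean resistance $R$ by
$$
\rho=\frac1{2g-2}\sum_xK(x)[x],\qquad R=\iint r\,d\rho\,d\rho,
$$
where $[x]$ denotes the unit mass at $x$.

Averaging Proposition~\ref{grounded} over $z$ would give the term $(2g-2)R$.
We need half of this, and obtain it by grounding several vertices at once.

\begin{prop}\label{graph}
For every $\varepsilon>0$, if $g$ is large enough in terms of $\varepsilon$,
then
$$
\frac7{18}\,\delta\le(1+\varepsilon)\Big(gR+\frac{16}3\,\tau\Big).
$$
\end{prop}

\begin{proof}
Take the support of $\rho$ as vertex set, and choose $z_1,\dots,z_k$
independently with law $\rho$. Let $\Gamma_j$ be obtained by identifying
$z_1,\dots,z_j$ to one vertex $z$, and let $r_j$ and $\tau_j$ be its
invariants. Its length is still $\delta$.

By Thomson's principle, $r_k(x,z)$ is at most the energy in $\Gamma$ of
$[x]-\frac1k\sum[z_j]$, which is
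$$
\frac1k\sum_jr(x,z_j)-\frac1{2k^2}\sum_{i,j}r(z_i,z_j).
$$
So the expected value of $\sum_xK(x)r_k(x,z)$ is at most $(g-1)(1+1/k)R$.

Next suppose that $z_j\ne z$ in $\Gamma_{j-1}$, and put
$b=r_{j-1}(z_j,z)\le r(z_1,z_j)$. Let $\phi$ be the function on $\Gamma_{j-1}$
which is $0$ at $z$, is $1$ at $z_j$, and is harmonic elsewhere. Then
$0\le\phi\le1$ and $\int\phi'^2=1/b$. The Green function grounded at $z$, with
pole $z_j$, is $b\phi$, and so
$$
r_{j-1}(x,z)-r_j(x,z)=b\,\phi(x)^2.
$$
The derivative of the right side has $L^2$-norm at most $2\sqrt b$. Hence
$$
\sqrt{\tau_k}\le\sqrt\tau+\sum_{j\ge2}\sqrt{r(z_1,z_j)}.
$$
By Minkowski's inequality, the expected value of $\tau_k$ is at most
$$
(\sqrt\tau+k\sqrt R)^2\le(1+1/k)\tau+k^2(k+1)R.
$$
Apply Proposition~\ref{grounded} to $\Gamma_k$ and take expected values:
$$
\frac7{18}\,\delta\le\Big(1+\frac1k\Big)\Big(gR+\frac{16}3\tau\Big)
+\frac{16}3k^2(k+1)R.
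$$
It remains to fix $k>2/\varepsilon$ and take $g$ large.
\end{proof}

From now on, $\delta$, $\tau$ and $R$ denote the sums of these invariants over
all singular fibres of $f$. We recall the following consequence of the Hodge
index theorem for the Gross--Schoen cycle.

\begin{thm}[{Zhang~\cite[\S\S1.2--1.4]{Zhang}}]\label{zhang}
We have $\omega^2\ge\epsilon(f)+\frac{2g-2}{2g+1}\,\varphi(f)$, where
$$
\epsilon(f)=\frac{4g-4}g\,\tau+\frac{2(g-1)^2}g\,R,\qquad
\varphi(f)=\frac{5g-2}g\,\tau+\frac{(g-1)^2}g\,R-\frac\delta4.
$$
\end{thm}

\noindent
These expressions for Zhang's invariants are due to
Cinkir~\cite[\S4]{Cinkir}, whose $\theta$ is our $(2g-2)^2R$.

As $g\to\infty$, Theorem~\ref{zhang} and Proposition~\ref{graph} give,
uniformly in $f$,
$$
\omega^2\ge(1-o(1))(9\tau+3gR)-(1+o(1))\Big(\frac{24}7\tau+\frac9{14}gR\Big).
$$
Since $39/7>5.57$ and $33/14>2.35$, we conclude that for large $g$
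\begin{equation}\label{slope}
\omega^2\ge5.57\,\tau+2.35\,gR.
\end{equation}

\section{Weierstrass subgroups in one-parameter families.}

We keep the fibration $f$, and write $F$ for the class of a fibre and $C$ for
the generic fibre. Let $V$ be the orthogonal complement of $\omega$ and $F$ in
${\rm NS}(X)_\R$. By the Hodge index theorem, the negative of the intersection
form is a Euclidean inner product on $V$.

For a section $P$, let $v_P$ be its projection to $V$, and write
$$
v_P=\alpha_P+\gamma_P,
$$
where $\gamma_P$ lies in the span of the projections of the fibre components
and $\alpha_P$ is orthogonal to that span. The class $\alpha_P$ is represented
by a $\Q$-divisor which restricts to $P-K_C/(2g-2)$ on $C$ and has degree $0$
on every fibre component. So $\langle\alpha_P,\alpha_Q\rangle$ is the
N\'eron--Tate pairing of the corresponding points of the Jacobian
(see~\cite{Shioda}).

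The first assertion below is Mumford's gap principle~\cite{Mumford}. The third
plays the role of the Green function estimates in~\cite{LSW}.

\begin{prop}\label{vectors}
\begin{enumerate}
\item[(a)] For distinct sections $P$ and $Q$,
$$
\langle v_P,v_Q\rangle\le\frac{|v_P|^2+|v_Q|^2}{2g}-\frac{\omega^2}{4g(g-1)}.
$$
\item[(b)] If $P$ is a Weierstrass point of $C$, then $|v_P|^2\le g^2\omega^2$.
\item[(c)] For any $n$ sections $P$ and any $\kappa>0$,
$$
\kappa\sum_P|\gamma_P|^2-\Big|\sum_P\gamma_P\Big|^2
\le\kappa^2\tau+\frac{\kappa n}2R.
$$
\end{enumerate}
\end{prop}

\begin{proof}
(a) The class $\xi=\frac1{2g-2}\omega-\frac{\omega^2}{8(g-1)^2}F$ satisfies
$\xi^2=0$ and $\xi\cdot F=1$. So $P=\xi+t_PF+v_P$ with $t_P=P\cdot\xi$. The
adjunction formula $P^2=-\omega\cdot P$ gives
\begin{equation}\label{norm}
|v_P|^2=\frac g{g-1}\,\omega\cdot P-\frac{\omega^2}{4(g-1)^2}
=2g\,t_P+\frac{\omega^2}{4(g-1)}.
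\end{equation}
Now use $0\le P\cdot Q=t_P+t_Q-\langle v_P,v_Q\rangle$.

(b) The Wronskian is a non-zero section of
$\omega^{g(g+1)/2}\otimes f^*(\det f_*\omega)^{-1}$. It is regular away from
the nodes of the fibres, hence everywhere, and it vanishes on $P$. As $\omega$
is nef and $\deg f_*\omega>0$, we get
$\omega\cdot P\le\frac12g(g+1)\omega^2$. Conclude by~\eqref{norm}.

(c) Distinct fibres are orthogonal, so we may treat them one at a time. Suppose
that $P$ meets the component $x$ of a given fibre. The degrees of $\gamma_P$ on
the components of that fibre are given by the measure $[x]-\rho$, and the
intersection matrix of the components is minus the Laplacian of the dual graph.
We may therefore identify the part of $\gamma_P$ in this fibre with $[x]-\rho$,
and the inner product with the energy pairing.

Put $\nu=\mu-\rho$. With $\tau$ and $R$ referring to this fibre, we have
$|[x]-\mu|^2=\tau$ and $|\nu|^2=\tau-R/2$. Hence
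$|\gamma_P|^2=2\langle\gamma_P,\nu\rangle+R/2$. The assertion follows from
$2\kappa\langle\gamma,\nu\rangle-|\gamma|^2\le\kappa^2|\nu|^2$, applied to
$\gamma=\sum\gamma_P$.
\end{proof}

To obtain a rank linear in $g$, we use the argument of Balla~\cite{Balla} on
spherical codes.

\begin{prop}\label{codes}
Let $g\ge343$ and $n\le6g$. Let $u_1,\dots,u_n$ be unit vectors with
$\langle u_i,u_j\rangle\le g^{-2/3}$ for $i\ne j$, and let $\pi$ be an
orthogonal projection of rank $k$. Then $\sum|\pi u_i|^2\le3\sqrt{kn}$.
\end{prop}

\begin{proof}
Put $s=g^{-2/3}$ and $x_{ij}=\max(0,-\langle u_i,u_j\rangle)$. Let
$q_i=\sum_jx_{ij}^2$ and $t_i=\sum_jx_{ij}$. The vector $y=\sum_jx_{ij}u_j$ has
$\langle y,u_i\rangle=-q_i$. So $q_i^2\le|y|^2\le q_i+st_i^2$, whence
$q_i\le1+\sqrt s\,t_i$. From $|\sum u_i|^2\ge0$ we get $\sum t_i\le n+n^2s$.
Therefore
$$
\sum_{i,j}\langle u_i,u_j\rangle^2\le2n+n^2s^2+\sqrt s\,(n+n^2s)
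\le(8+7g^{-1/3})n\le9n.
$$
The left side is $\tr(A^2)$, where $A=\sum u_iu_i^{\rm t}$. By the
Cauchy--Schwarz inequality, $\sum|\pi u_i|^2=\tr(\pi A)\le3\sqrt{kn}$.
\end{proof}

We can now treat families, in a form which survives passage to a limit. Fix
$c=10^{-13}$; we make no attempt to optimise it.

\begin{thm}\label{family}
There is an absolute constant $g_0$ with the following property. Suppose that
$g\ge g_0$, that $C$ is not hyperelliptic, and that all Weierstrass points of
$C$ are sections of $f$. Then every subspace $U\subset V$ of dimension at most
$cg$ satisfies
$$
\sum_P\dist(\alpha_P,U)^2>c\,\omega^2,
$$
where $P$ runs over the distinct Weierstrass points.
\end{thm}

\begin{proof}
Suppose that the inequality fails for $U$. After projecting $U$ to the span of
the $\alpha_P$, we may assume it orthogonal to all $\gamma_P$. Let $\pi$ be the
orthogonal projection to $U$, and put $\eta=10^{-4}$. Throughout, $g$ is large.

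By Theorem~\ref{Count}, we can choose $\lceil5.95g\rceil$ distinct Weierstrass
points. Call one of them {\em small} if
$$
|\alpha_P|^2\le\eta\big(|\gamma_P|^2+\omega^2/g\big),
$$
and {\em large} otherwise. We first show that at most $g/25$ are large.

A large point has $|\alpha_P|^2>\eta\omega^2/g$ and
$|\alpha_P|^2\ge\eta|v_P|^2/2$. By our assumption on $U$, at most $2cg/\eta$
large points satisfy $\dist(\alpha_P,U)^2>|\alpha_P|^2/2$. By
Proposition~\ref{vectors}(b), the other large points satisfy
$$
|\pi v_P|^2\ge\frac\eta4|v_P|^2,\qquad
\frac{\eta\,\omega^2}g<|v_P|^2\le g^2\omega^2.
$$
Their lengths $|v_P|$ vary by a factor at most $100g^{3/2}\le g^{5/3}$. Divide
them into five classes, in each of which the lengths vary by a factor at most
$g^{1/3}$. Within a class, the unit vectors $v_P/|v_P|$ have inner products at
most $g^{-2/3}$, by Proposition~\ref{vectors}(a). If the class has $m$
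elements, Proposition~\ref{codes} gives $m\eta/4\le3\sqrt{cgm}$, that is,
$m\le144cg/\eta^2$. So the number of large points is at most
$(2/\eta+720/\eta^2)cg<g/25$.

We can therefore choose $n=\lceil5.9g\rceil$ small points. Summing
Proposition~\ref{vectors}(a) over ordered pairs of distinct points among them
gives
$$
\frac{n(n-1)}{4g(g-1)}\,\omega^2
\le\Big(1+\frac{n-1}g\Big)\sum|v_P|^2-\Big|\sum v_P\Big|^2.
$$
The left side is at least $\frac14(5.9)^2\omega^2>8.7\,\omega^2$. On the right
side, $1+(n-1)/g\le6.9$ and $|\sum v_P|\ge|\sum\gamma_P|$, while
$$
\sum|v_P|^2\le(1+\eta)\sum|\gamma_P|^2+6\eta\,\omega^2.
$$
Proposition~\ref{vectors}(c) with $\kappa=6.901$ now yields
$$
8.7\,\omega^2\le47.7\,\tau+20.4\,gR+0.005\,\omega^2.
$$
But \eqref{slope} gives $47.7\,\tau+20.4\,gR\le8.69\,\omega^2$. As
$\omega^2>0$, this is a contradiction.
\end{proof}

\section{Specialisation of heights.}

We next turn an inequality on all curves in a variety into an inequality on its
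algebraic points. We combine the Silverman--Tate estimate~\cite{Silverman} with
the theorem of Boucksom, Demailly, P\u aun and Peternell~\cite{BDPP}. The
latter implies that an $\R$-divisor on a smooth projective variety is
pseudo-effective if it has non-negative degree on every irreducible curve
meeting a given dense open set. This use of duality is in the spirit of Ben
Yaacov--Hrushovski~\cite{BH}. Related height inequalities are proved in
\cite{DGH,Ge}.

Let $S$ be a smooth dense open subset of a normal projective variety $\bar S$
of positive dimension over $\Qb$. Let $H$ be an ample $\Q$-line bundle on
$\bar S$, with a Weil height $h\ge1$. Let $\Ae\to S$ be an abelian scheme with
a symmetric relatively ample line bundle $L$. Fix finitely many sections
$\sigma_j$ and real numbers $b_j$, and put
$$
q(s)=\sum_jb_j\,\hat h_L(\sigma_j(s)),\qquad s\in S(\Qb).
$$
If $B$ is the smooth complete model of an irreducible curve in $S$, let $q(B)$
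be the same sum of canonical heights over the function field of $B$.

\begin{prop}\label{transfer}
On a dense open subset of $S$ we have $q(s)=O(h(s))$. If
$q(B)\ge c\,H\cdot B$ for all such $B$, then on a dense open subset of $S$ we
have $q(s)\ge\frac c2h(s)-O(1)$.
\end{prop}

\begin{proof}
We may shrink $S$, and replace $L$ by a power while rescaling the $b_j$. So
assume that $\bar S-S$ is the support of an effective Cartier divisor $E$ whose
class is a multiple of $H$, that $[2]^*L\cong L^4$, and that $L$ embeds $\Ae$
in $\PP^N\times S$. Let $\bar\Ae$ be the closure in $\PP^N\times\bar S$.

On the normalised closure of the graph of $[2]$ in
$\bar\Ae\times_{\bar S}\bar\Ae$, the bundle
${\rm pr}_2^*\Oe(1)\otimes{\rm pr}_1^*\Oe(-4)$ is trivial over $S$. It is thus
given by a divisor lying between two multiples of the pull-back of $E$. Tate's
telescoping sum gives a constant $c_1$ such that
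$$
|\hat h_L(x)-h_{\Oe(1)}(x)|\le c_1h(s)\qquad\text{for }x\in\Ae_s(\Qb),
$$
and such that the same holds over the function field of any $B$, with
$H\cdot B$ in place of $h(s)$. The first assertion follows, since
$h_{\Oe(1)}(\sigma_j(s))=O(h(s))$ on a dense open set.

Choose an integer $m$ with $c_1m^{-2}\sum|b_j|\le c/8$. Let $S'\to\bar S$ be a
projective resolution, isomorphic over $S$, on which all $m\sigma_j$ extend to
morphisms to $\bar\Ae$. Put $D=m^{-2}\sum b_j(m\sigma_j)^*\Oe(1)$. As
$\hat h_L$ is quadratic,
$$
|q(s)-h_D(s)|\le\tfrac c8h(s)+O(1),\qquad
|q(B)-D\cdot B|\le\tfrac c8H\cdot B.
$$
So $D-\frac{7c}8H$ has non-negative degree on every curve meeting $S$, and is
pseudo-effective. Since $H$ is big on $S'$, the class $D-\frac{3c}4H$ is big,
hence $\R$-linearly equivalent to an effective $\R$-divisor. Outside the
support of that divisor, $h_D\ge\frac{3c}4h-O(1)$. This gives the second
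assertion.
\end{proof}

\section{Proof of the main theorem.}

Call {\em marked family} a smooth family of non-hyperelliptic curves of genus
$g$ over a smooth irreducible quasi-projective variety $S/\Qb$, with
quasi-finite moduli map, together with sections $P_1,\dots,P_n$ which list the
distinct Weierstrass points of every fibre. By Noetherian induction on a moduli
space with level structure, finitely many marked families cover the
non-hyperelliptic locus of $\Me_g$. A marked family restricts to one on any
smooth irreducible locally closed subvariety.

Let $\Je\to S$ be the relative Jacobian, and let $x_i$ be its section
$(2g-2)P_i-K$, where $K$ is the relative canonical class. By \eqref{wronski},
$\sum w(P_i)x_i=0$ on each fibre. So the group generated by the $x_i$ has the
same rank as the Weierstrass subgroup.

For $g\ge g_0$, we note the following consequence of Theorem~\ref{family}.
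\begin{itemize}
\item[$(*)$] Over the function field of any curve in $S$, the $x_i$ generate a
group of rank greater than $cg$.
\end{itemize}
Indeed, after a finite base change the family over that curve has a
non-isotrivial semistable model. If the rank were at most $cg$, we could take
for $U$ the span of the $\alpha_{P_i}$.

\setcounter{thm}{0}
\begin{thm}
For each $g\ge g_0$, the non-hyperelliptic complex curves of genus $g$ whose
Weierstrass subgroup has rank at most $cg$ are defined over $\Qb$, and their
stable Faltings heights are bounded in terms of $g$.
\end{thm}

\begin{proof}
It suffices to treat the fibres of one marked family. Let $s\in S(\C)$ be a
point which is not algebraic. Every linear relation among the $x_i(s)$ holds on
the Zariski closure of $s$ over $\Qb$, and this closure contains a curve. By
$(*)$, the rank at $s$ exceeds $cg$.

Let $H$ be the Hodge bundle on the Satake compactification of the moduli space
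of principally polarised abelian varieties. It is an ample $\Q$-line bundle.
Let $h\ge1$ be an associated height, pulled back to $S$. A bound for $h$ gives
a bound for the stable Faltings height \cite[Ch.~V, \S4]{FC}. Suppose then that
there are points $s_k\in S(\Qb)$ at which the rank is at most $cg$, with
$h(s_k)\to\infty$.

Replace $S$ by the smooth locus of a subvariety of least dimension containing
infinitely many $s_k$, and pass to a subsequence. Then $\dim S>0$, and each
proper closed subset of $S$ contains only finitely many $s_k$. By Torelli's
theorem and Zariski's main theorem, $S$ is open in a normal variety $\bar S$
which is finite over the Satake compactification. So $H$ is ample on $\bar S$.

Let $G(s)$ be the Gram matrix of the points $x_i(s)/(2g-2)$ for the
N\'eron--Tate pairing. Let $\Pi_k$ be the orthogonal projection of $\R^n$ onto
the kernel of $G(s_k)$, so that $1-\Pi_k$ has rank at most $cg$. We use
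compactness, as in Habegger's bounded height theorem~\cite{Habegger}: along a
subsequence, $\Pi_k$ tends to an orthogonal projection $\Pi$, and $1-\Pi$ has
rank at most $cg$. Put
$$
q(s)=\tr\big(\Pi\,G(s)\big).
$$
This is a real linear combination of the heights of the sections $x_i$ and
$x_i+x_j$. By the first part of Proposition~\ref{transfer}, the entries of
$G(s_k)$ are $O(h(s_k))$. Hence
\begin{equation}\label{little}
q(s_k)=\tr\big((\Pi-\Pi_k)G(s_k)\big)=o(h(s_k)).
\end{equation}

We claim that $q(B)\ge c\,H\cdot B$ for every curve $B$ as in
Proposition~\ref{transfer}. A finite base change multiplies both sides by its
degree, so we may assume that there is a semistable model $f:X\to B$. Writing
$\alpha_i=\alpha_{P_i}$, we have
$$
q(B)=\sum_i\Big|\sum_j\Pi_{ij}\alpha_j\Big|^2=\sum_i|\alpha_i-u_i|^2,
\qquad u_i=\sum_j(1-\Pi)_{ij}\alpha_j.
$$
The $u_i$ span a space of dimension at most $cg$. So $q(B)>c\,\omega^2$ by
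Theorem~\ref{family}. The slope inequality
$\omega^2\ge(4-4/g)\deg f_*\omega$ of~\cite{CH}, together with
$\deg f_*\omega=H\cdot B$, proves the claim.

Proposition~\ref{transfer} now gives $q(s_k)\ge\frac c2h(s_k)-O(1)$ for large
$k$, which contradicts~\eqref{little}.
\end{proof}

\begin{cor}
Let $g\ge g_0$ and $d\ge1$. With finitely many exceptions, a non-hyperelliptic
curve of genus $g$ over a number field of degree at most $d$ has a Weierstrass
subgroup of rank greater than $cg$.
\end{cor}

\begin{proof}
By the preceding proof, the Jacobians of the exceptional curves have moduli
points of bounded height. These points have degree at most $d$. Apply the
theorems of Northcott and Torelli.
\end{proof}

For the second corollary we use the relative Manin--Mumford theorem of Gao and
Habegger \cite[Theorem~1.1]{GH}, in the following case. Let $\sigma$ be a
section of an abelian scheme $\Ae\to S$ whose multiples are Zariski dense in
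$\Ae$. If $\sigma(s)$ is torsion for a Zariski dense set of points $s$, then
$\dim S$ is at least the relative dimension $\dim(\Ae/S)$.

\begin{cor}
Let $g\ge g_0$. With finitely many exceptions, a complex curve of genus $g$ with
finite Weierstrass subgroup is hyperelliptic, or has a Jacobian whose
endomorphism ring has rank greater than $cg$.
\end{cor}

\begin{proof}
The exceptions are defined over $\Qb$, by Theorem~\ref{Main}. If there are
infinitely many, they are dense in some marked family with $\dim S>0$. After
shrinking $S$, a non-zero multiple $\sigma$ of $(x_1,\dots,x_n)$ has multiples
dense in an abelian subscheme $\Ae\subset\Je^n$. By $(*)$, $\Ae\ne0$, and by
the theorem just quoted, $\dim S\ge\dim(\Ae/S)$.

Shrinking $S$ again, choose an isogeny $\Ae\to\Ae_1\times\Ae_2$ such that the
generic fibre of $\Ae_1$ is simple and non-zero. Let $(\sigma_1,\sigma_2)$ be
the image of $\sigma$. Take an exceptional point $s\in S$, and $m\ge1$ with
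$m\sigma_2(s)=0$. Near $s$, the locus $m\sigma_2=0$ is defined by
$\dim(\Ae_2/S)<\dim S$ equations, so it contains a curve.

Over that curve, each $x_i$ has a non-zero multiple in
$\Hom_S(\Ae_1,\Je)\,\sigma_1$. As $\Ae_1$ is an isogeny factor of $\Je$, the
$x_i$ generate a group of rank at most
$$
\rank\Hom_S(\Ae_1,\Je)\le\rank\End_S(\Je)\le\rank\End(\Je_s)\le cg.
$$
This contradicts $(*)$.
\end{proof}

Our arguments give no explicit height bound, and Theorem~\ref{Main} says nothing
in small genus. They also leave open whether, for large $g$, there is any
non-hyperelliptic curve at all with finite Weierstrass subgroup. Finally,
Proposition~\ref{dyson} gives at least $6g-6$ Weierstrass points whenever the
osculating correspondence is reduced, and the Fermat quartic has exactly this
number. It would be interesting to know whether the correspondence is reduced
for every non-hyperelliptic curve.

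\begin{thebibliography}{99}
\small

\bibitem{Arakelov} S.~Arakelov, Families of algebraic curves with fixed
degeneracies, {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 35} (1971).

\bibitem{BR} M.~Baker and R.~Rumely, Harmonic analysis on metrized graphs,
{\em Canad. J. Math.} {\bf 59} (2007).

\bibitem{Balla} I.~Balla, Small codes, arXiv:2305.19047.

\bibitem{BH} I.~Ben Yaacov and E.~Hrushovski, Globally valued function fields:
existential closure, preprint (2022).

\bibitem{BP} M.~Bolognesi and G.~Pirola, Osculating spaces and diophantine
equations (with an appendix by P.~Corvaja and U.~Zannier), {\em Math. Nachr.}
{\bf 284} (2011).

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension, {\em J. Algebraic Geom.} {\bf 22} (2013).

\bibitem{Cinkir} Z.~Cinkir, Zhang's conjecture and the effective Bogomolov
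conjecture over function fields, {\em Invent. Math.} {\bf 183} (2011);
arXiv:0901.3945.

\bibitem{CH} M.~Cornalba and J.~Harris, Divisor classes associated to families
of stable varieties, with applications to the moduli space of curves,
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 21} (1988).

\bibitem{DGH} V.~Dimitrov, Z.~Gao and P.~Habegger, Uniformity in Mordell--Lang
for curves, {\em Ann. of Math.} {\bf 194} (2021).

\bibitem{FC} G.~Faltings and C.-L.~Chai, {\em Degeneration of abelian
varieties}, Springer, 1990.

\bibitem{GH} Z.~Gao and P.~Habegger, The relative Manin--Mumford conjecture,
arXiv:2303.05045.

\bibitem{GR} J.~von zur Gathen and J.~Roche, Polynomials with two values,
{\em Combinatorica} {\bf 17} (1997).

\bibitem{Ge} T.~Ge, Intersecting subvarieties of abelian schemes with group
subschemes I, preprint (2024).

\bibitem{GKR} M.~Girard, D.~R.~Kohel and C.~Ritzenthaler, The Weierstrass
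subgroup of a curve has maximal rank, arXiv:math/0504130.

\bibitem{Habegger} P.~Habegger, Intersecting subvarieties of abelian varieties
with algebraic subgroups of complementary dimension, {\em Invent. Math.}
{\bf 176} (2009).

\bibitem{Hurwitz} A.~Hurwitz, \"Uber algebraische Gebilde mit eindeutigen
Transformationen in sich, {\em Math. Ann.} {\bf 41} (1893).

\bibitem{Kato} T.~Kato, Non-hyperelliptic Weierstrass points of maximal weight,
{\em Math. Ann.} {\bf 239} (1979).

\bibitem{LSW} N.~Looper, J.~Silverman and R.~Wilms, A uniform quantitative
Manin--Mumford theorem for curves over function fields, arXiv:2101.04593.

\bibitem{Mumford} D.~Mumford, A remark on Mordell's conjecture,
{\em Amer. J. Math.} {\bf 87} (1965).

\bibitem{Prapavessi} D.~Prapavessi, On the Jacobian of the Klein curve,
{\em Proc. Amer. Math. Soc.} {\bf 122} (1994).

\bibitem{Rohrlich} D.~Rohrlich, Points at infinity on the Fermat curves,
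{\em Invent. Math.} {\bf 39} (1977).

\bibitem{Shioda} T.~Shioda, Mordell--Weil lattices for higher genus fibration
over a curve, in {\em New trends in algebraic geometry}, Cambridge Univ. Press,
1999.

\bibitem{Silverman} J.~Silverman, Heights and the specialization map for
families of abelian varieties, {\em J. Reine Angew. Math.} {\bf 342} (1983).

\bibitem{Vojta} P.~Vojta, Dyson's lemma for products of two curves of arbitrary
genus, {\em Invent. Math.} {\bf 98} (1989).

\bibitem{Zhang} S.-W.~Zhang, Gross--Schoen cycles and dualising sheaves,
{\em Invent. Math.} {\bf 179} (2010); arXiv:0812.0371.

\end{thebibliography}

\end{document}
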